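\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\chr}{char}
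\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\B}{\mathrm B}
\newcommand{\Hh}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\sbar}{\bar s}
\newcommand{\ul}{\underline}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\red}{\mathrm{red}}

\title{\Large The fundamental fiber sequence over algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to S$ be a morphism of qcqs algebraic stacks such that the space $|S|$ has dimension $0$, and let $\sbar$ be a geometric point of $S$. We determine exactly when the protruncated étale homotopy types of $X_{\sbar}$, $X$, and $S$ form a fiber sequence. For schemes they always do, by a theorem of Haine--Holzschuh--Wolf. For stacks they always do in characteristic $0$. In characteristic $p$ the answer depends on the action of Frobenius on coherent cohomology. In particular, the fiber sequence holds for every $X$ if and only if the reduced identity component of the stabilizer of $\sbar$ has no nonconstant functions. We also determine when the fiber sequence survives all basechanges. This produces fiber sequences over bases of any dimension, with no completion at or away from $p$.
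\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Write $\Pi(X)$ for the protruncated étale homotopy type of $X$. A morphism $f\colon X\to S$ and a geometric point $\sbar$ of $S$ give a null sequence
\begin{equation}\label{seq}
\Pi(X_{\sbar})\longrightarrow\Pi(X)\longrightarrow\Pi(S).
\end{equation}
Haine, Holzschuh, and Wolf proved that \eqref{seq} is a fiber sequence if $X$ and $S$ are qcqs schemes and $\dim(S)=0$ \cite[Theorem 0.2]{HHW}. Over a field, this presents $\Pi(X)$ as a homotopy quotient by the Galois group.

A point of an algebraic stack also has a stabilizer. For $S=\B G$ and $X=[Y/G]$, the sequence \eqref{seq} is the analogue of the Borel fibration, and it need not be a fiber sequence. For instance, take $G=Y=\Gm$ in characteristic $p$. Then $X$ is a point, but $\Pi(\Gm)$ is not a loop space, as its fundamental group is not abelian. In this paper we find the largest class of algebraic stacks over which the theorem of \cite{HHW} holds. We then decide its validity for each morphism to a zero-dimensional stack.

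\begin{notation}\label{not:main}
\emph{Stack} means quasicompact and quasiseparated algebraic stack. Given a stack $S$ and a point $s\in|S|$, let $k$ be an algebraic closure of the residue field of $s$ (the field over which its residual gerbe is a gerbe \cite[Appendix B]{Rydh}). Let $\sbar\colon\Spec(k)\to S$ be a corresponding geometric point, and put
\[ H=\Aut(\sbar)^0_{\red}. \]
This is a smooth connected algebraic group over $k$, and it acts on $X_{\sbar}$. We call $S$ \emph{zero-dimensional} if $|S|$ has Krull dimension $0$. In that case every point of $|S|$ is a connected component.
\end{notation}

\begin{theorem}[Corollary \ref{cor:bases}]\label{thm:A}
Let $S$ be any stack and $s\in|S|$. The sequence \eqref{seq} is a fiber sequence for every stack $X$ over $S$ if and only if both of the following hold:
\begin{enumerate}
\item $\{s\}$ is a connected component of $|S|$;
\item $\chr(k)=0$, or $\cO(H)=k$.
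\end{enumerate}
\end{theorem}

A smooth connected group with $\cO(H)=k$ is called \emph{anti-affine}. Such a group need not be proper. An example is the extension of an elliptic curve by $\Gm$ defined by a line bundle of degree $0$ and infinite order. For $S$ a scheme we have $H=1$, and we recover \cite[Theorem 0.2]{HHW}.

For other stabilizers the answer depends on $X$. It involves two conditions.

\begin{definition}\label{def:main}
Let $Y$ be a stack over an algebraically closed field $k$ of characteristic $p$. For a local system $M$ of $\Fp$-vector spaces on $Y$, of any dimension, put
\[ V^j(M)=\Hh^j(Y;M\otimes_{\Fp}\cO). \]
The Frobenius of $\cO$ induces a $p$-linear endomorphism $\varphi$ of $V^j(M)$.
\begin{enumerate}
\item $Y$ is \emph{Frobenius-proper} if, for all $M$ and $j$, the space $V^j(M)$ is a union of finite-dimensional $\varphi$-stable subspaces.
\item Let $H$ act on $Y$. Then $Y$ is \emph{weightless} if, for every homomorphism $\Gm\to H$ and every $\Gm$-equivariant $M$, each vector of nonzero weight in $V^j(M)$ is killed by a power of $\varphi$.
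\end{enumerate}
\end{definition}

Since $\varphi$ multiplies weights by $p$, a Frobenius-proper stack is weightless for every action. Local systems on $\B H$ are constant, so Frobenius-properness of $\B H$ is a condition on $\Hh^*(\B H;\cO)$ alone. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Let $f\colon X\to S$ be a morphism of stacks, and assume that $\{s\}$ is a connected component of $|S|$.
\begin{enumerate}
\item If $\chr(k)=0$, then \eqref{seq} is a fiber sequence.
\item If $\chr(k)=p$, then \eqref{seq} is a fiber sequence if and only if $X_{\sbar}$ is weightless and at least one of $X_{\sbar}$ and $\B H$ is Frobenius-proper.
\end{enumerate}
\end{theorem}

In these cases the profinite étale homotopy types also form a fiber sequence (Corollary \ref{cor:profinite}). The last result concerns bases of positive dimension.

\begin{theorem}[Theorem \ref{thm:basechange}]\label{thm:C}
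Let $f\colon X\to S$ be a morphism of stacks with $S$ zero-dimensional. The following are equivalent:
\begin{enumerate}
\item For every stack $T$ over $S$, the map $\Pi(T\times_SX)\to\Pi(T)\times_{\Pi(S)}\Pi(X)$ is an equivalence.
\item For every stack $T$ over $S$ and every geometric point $\bar t$ of $T$, the sequence $\Pi(X_{\bar t})\to\Pi(T\times_SX)\to\Pi(T)$ is a fiber sequence.
\item For every $s\in|S|$ of positive characteristic, $X_{\sbar}$ is Frobenius-proper.
\end{enumerate}
\end{theorem}

\begin{example}
Let $G$ be a smooth connected group over $k=\bar k$ acting on a $k$-stack $Y$. Consider the sequence $\Pi(Y)\to\Pi([Y/G])\to\Pi(\B G)$ in characteristic $p$ (see Example \ref{ex:final}).
\begin{enumerate}
\item If $Y$ is a proper scheme, or $G$ is anti-affine, it is a fiber sequence.
\item If $G$ is reductive, it is a fiber sequence if and only if $Y$ is weightless.
\item If $G\ne1$ is unipotent, it is a fiber sequence if and only if $Y$ is Frobenius-proper. Thus it fails even for the trivial action on $\mathbf A^1$.
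\end{enumerate}
If $G$ is anti-affine, or if $\chr(k)=0$, then every $G$-torsor $E\to T$ over a $k$-stack of any dimension gives fiber sequences $\Pi(E_{\bar t})\to\Pi(E)\to\Pi(T)$.
\end{example}

Over a base of positive dimension we treat only morphisms pulled back from a zero-dimensional stack. We also do not give a group-theoretic list of those $H$ for which $\B H$ is Frobenius-proper.

\subsection{Proof overview}

Galois descent reduces the problem to $S=\B H$. The prospace $\Pi(\B H)$ is profinite and simply connected. We use this to realize its path space by a tower $P$ of higher stacks over $\B H$. The homotopy fiber in \eqref{seq} is then the homotopy type of $X\times_{\B H}P$, which we compare with that of $Y=X_{\sbar}$.

On fundamental groupoids, the question is whether $H$ fixes every torsor on $Y$. We study this in Section \ref{sec:torsors} using the leading coefficient of wild ramification in a family of covers of a curve. Stable reduction shows that this coefficient is a regular function on the parameter space. For the family of $\Gm$-orbits in $Y$, this function has nonzero weight unless all of the covers are tame.

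On cohomology, only $\Fp$-coefficients cause trouble. Artin--Schreier theory expresses the defect through the cokernels of $\varphi-1$ on $V^j(M)\otimes\Hh^i(P;\cO)$ for $i>0$. Such a cokernel vanishes exactly when Frobenius is locally finite on one of the two factors. This explains the alternative in Theorem \ref{thm:B}.

\subsection{Related work}

Schmidt and Stix proved the fiber sequence for separated schemes of finite type over a field \cite[Proposition 2.3]{SS}. Besides \cite{HHW}, there is a version for condensed homotopy types of schemes \cite{Cond}. Over bases of positive dimension, Friedlander treated geometric fibrations after completion away from the residue characteristics \cite{Fr}; see also \cite{Cond}. Recently Holzschuh, Schmidt, and Stix gave a criterion, in terms of higher direct images, for a morphism of schemes to be a quasifibration, and extended Friedlander's theorem to all qcqs base schemes \cite{HSS}. Our results go in another direction. The base is a stack, the homotopy types are not completed, and the conditions we find concern the prime $p$ itself.

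Demarche and Szamuely constructed the homotopy sequence of $G\to G/G'$, for connected groups $G'\subset G$, after completion away from $p$ \cite[Theorem 1.2]{DS}. Profinite Künneth formulas over a field are known when a factor is proper, and away from $p$ \cite{Ch,HHW2}. These are the closest precedents for Theorem \ref{thm:C}.

Several of our tools have classical models. The inequality in Proposition \ref{prop:special} is a form of the Deligne--Laumon semicontinuity theorem \cite{La}. The coefficient studied there is related to Kato's refined Swan conductor \cite{Ka} and to Lütkebohmert's discriminant function \cite{Lu}. Passing from an invariant cover to an isogeny is an argument in the style of Lang--Serre; compare \cite{BSz}.

\section{Background}

\subsection{Étale homotopy types of stacks}

\begin{notation}
We work with étale sheaves of spaces on affine schemes (of size below a fixed large cardinal), or on affine $k$-schemes when a base field is given. For a space $K$, write $\ul K$ for the constant sheaf and $\Gamma(X;K)=\Map(X,\ul K)$. Let $\cP$ be the $\infty$-category of pro-objects in truncated spaces. The object $\Pi(X)\in\cP$ is defined by
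\[ \Map(\Pi(X),K)=\Gamma(X;K)\qquad(K\text{ truncated}). \]
For schemes this is the object $\Pi^{\text{ét}}_{<\infty}(X)$ of \cite{HHW}; for stacks, see \cite{Ca}. The functor $\Pi$ preserves colimits.

A \emph{local system} on $X$ is the pullback of a functor on a groupoid $K$ along a map $X\to\ul K$. If $X$ is a stack, then on each piece of a finite clopen partition it is associated with a torsor under a discrete group.

Stacks, the sheaves $\ul B$ with $B$ $\pi$-finite, and fiber products of these are coherent objects. Hence their global sections commute with filtered colimits of uniformly truncated sheaves \cite[Proposition A.2.3.1]{SAG}.
\end{notation}

\begin{recollection}\label{rec:facts}
We use the following standard facts. The first three hold for $\Gamma(-;K)$ with $K$ truncated, and for cohomology of local systems. They pass from schemes to stacks by smooth descent.
\begin{enumerate}
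\item (Continuity) Cofiltered limits with affine transition maps go to filtered colimits \cite[VII, \S5]{SGA4}, \cite[Chapter 4]{BGH}.
\item Integral universal homeomorphisms induce equivalences \cite[VIII, 1.1]{SGA4}.
\item Descent holds for finite surjections. (On stalks, this is descent along a surjection of finite sets.)
\item Let $Z$ be a normal variety, or the spectrum of a normal domain over a field. Every local system of sets on $Z$ is a disjoint union of finite étale covers \cite[X, \S5]{SGA3}, and $\Hh^j(Z;\QQ)=0$ for $j>0$ \cite[(2.1)]{Den}.
\item Over an algebraically closed field, the Künneth formula holds for $\Hh^*(-;\mathbf F_\ell)$ when $\ell$ is invertible \cite[Th.\ finitude, 1.11]{SGA45}.
\end{enumerate}
The nonnoetherian cases of (4) and (5) follow from (1).
\end{recollection}

A \emph{test ring} is a normal local domain with algebraically closed fraction field. Test rings are strictly henselian.

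\begin{lemma}[compare \cite{GK}]\label{lem:test}
Let $\alpha$ be a map between functors from $A$-algebras to $n$-truncated spaces. Assume that both functors preserve filtered colimits and satisfy descent for étale covers and finite surjections. If $\alpha$ is an equivalence on test rings, then it is an equivalence.
\end{lemma}

\begin{proof}
Give finitely presented $A$-algebras the topology generated by these covers. By Deligne's theorem \cite[VI, 9.0]{SGA4}, equivalences of truncated sheaves are detected on stalks. A stalk is the value at an algebra $R$ over which all covers split. Zariski covers show that $R$ is local. The covers of $\{xy=0\}$ by $\{x=0\}$ and $\{y=0\}$ show that $R$ is a domain. Finally, every nonconstant monic polynomial over $R$ has a root. So $R$ is a test ring.
\end{proof}

\begin{lemma}\label{lem:pifinite}
For a map $E\to B$ of $\pi$-finite spaces and a map of sheaves $X\to\ul B$, we have $\Pi(X\times_{\ul B}\ul E)\simeq\Pi(X)\times_BE$. The same holds for profinite homotopy types.
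\end{lemma}

\begin{proof}
For $K$ truncated, let $K'\to B$ be the pushforward of $E\times K$ along $E\to B$. Its fibers are the spaces $\Map(E_b,K)$. Since $E_b$ has a cell structure with finite skeleta, these are finite limits of copies of $K$. Hence $\ul{K'}$ is the pushforward of $\ul E\times\ul K$ along $\ul E\to\ul B$. Both sides therefore corepresent $K\mapsto\Map_{\ul B}(X,\ul{K'})$. If $K$ is $\pi$-finite, so is $K'$.
\end{proof}

Borrowing a term from Rezk \cite{Re}, call a morphism of stacks $X\to S$ \emph{sharp} if it satisfies condition (1) of Theorem \ref{thm:C}.

\begin{observation}\label{obs:sharp}
Sharp morphisms are closed under composition and basechange, and under cofiltered limits over $S$ with affine transition maps. Integral universal homeomorphisms are sharp. By Lemma \ref{lem:pifinite}, so are finite étale morphisms. All of this also holds with profinite homotopy types in place of $\Pi$.
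\end{observation}

\subsection{Protruncated spaces}

\begin{recollection}[Whitehead theorem]\label{rec:whitehead}
A map $U\to U'$ in $\cP$ is an equivalence if and only if it is an equivalence on $1$-truncations and an isomorphism on cohomology for all local systems of abelian groups on $U'$ (compare \cite[\S4]{AM}). Indeed, each Postnikov stage of a truncated space $K$ is obtained from the preceding one by pulling back the zero section of a bundle of Eilenberg--MacLane spaces over $\tau_{\le1}K$.

In our applications $U$ and $U'$ are cofiltered limits of homotopy types of coherent objects, so cohomology commutes with filtered colimits of coefficients. It then suffices to consider local systems of vector spaces over prime fields.
\end{recollection}

\begin{lemma}\label{lem:pro}
The following hold in $\cP$.
\begin{enumerate}
\item Let $B_\bullet$ be a pointed simplicial object with each $B_n$ connected. For any $A_\bullet\to B_\bullet\leftarrow C_\bullet$, we have $|A_\bullet\times_{B_\bullet}C_\bullet|\simeq|A_\bullet|\times_{|B_\bullet|}|C_\bullet|$.
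\item Let $B$ be pointed and connected, or a profinite set. A map over $B$ is an equivalence if it is so on the fiber over the basepoint, respectively on all fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Realization in $\cP$ commutes with cofiltered limits, because totalization commutes with filtered colimits of uniformly truncated spaces. Moreover, if a category $I$ has finite Hom sets, then every diagram $I\to\cP$ is a cofiltered limit of diagrams of truncated spaces. Indeed, the right Kan extensions of truncated spaces from objects of $I$ are such diagrams, they are cocompact, and together they detect equivalences.

Apply this to the data in (1), including the basepoints. In each approximating diagram, replace $B_n$ by the component of the basepoint, and $A_n$ and $C_n$ by its preimages. This does not change the limit. We are reduced to spaces, where the claim follows from \cite[Lemma 5.5.6.17]{HA}, since protruncation preserves limits \cite[Proposition 3.9]{HHW}.

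If $B$ is pointed and connected, the same reduction shows that any $A\to B$ is the realization of its pullback along the Čech nerve of $\ast\to B$. The terms of this pullback are $\fib(A\to B)\times(\Omega B)^n$. If $B$ is a profinite set, then $C\mapsto\Map(A\times_BC,K)$, for $C$ clopen, is a truncated sheaf on $B$ with stalks $\Map(A_b,K)$. This proves (2).
\end{proof}

\subsection{Frobenius modules and algebraic groups}

Let $k$ be algebraically closed of characteristic $p$. A \emph{Frobenius module} is a $k$-vector space $V$ with a $p$-linear endomorphism $\varphi$, that is, a module over the twisted polynomial ring $k[\varphi]$. It is a torsion module exactly when it is a union of finite-dimensional submodules. Write $V^\varphi$ and $V_\varphi$ for the kernel and cokernel of $\varphi-1$, and $V_\nil$ for the submodule of elements killed by a power of $\varphi$. The passage from $V$ to its perfection $\colim_\varphi V$ changes neither $V^\varphi$ nor $V_\varphi$, and commutes with tensor products over $k$.

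\begin{lemma}\label{lem:frob}
Let $V$ and $W$ be Frobenius modules.
\begin{enumerate}
\item If $V$ is torsion, then its perfection is $V^\varphi\otimes_{\Fp}k$.
\item $(V\otimes_kW)^\varphi=V^\varphi\otimes_{\Fp}W^\varphi$.
\item If neither $V$ nor $W$ is torsion, then $(V\otimes_kW)_\varphi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Lang's theorem. For (2), assume that $V$ and $W$ are perfect. A tensor $x$ lies in $V_0\otimes W_0$ for unique smallest finite-dimensional subspaces $V_0$ and $W_0$. If $\varphi x=x$, these are $\varphi$-stable, and (1) applies.

For (3), let $Q$ be the division ring of fractions of the Ore domain $k[\varphi]$. It has an anti-automorphism $a\mapsto a^*$ that fixes $k$ and inverts $\varphi$. There are $k[\varphi]$-linear maps $\alpha\colon V\to Q$ and $\beta\colon W\to Q$ with $1$ in their images. The additive map $v\otimes w\mapsto\alpha(v)^*\beta(w)$ on $V\otimes_kW$ is well defined, nonzero, and invariant under $\varphi$.
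\end{proof}

\begin{recollection}\label{rec:groups}
A smooth connected group $H$ over an algebraically closed field has a central anti-affine subgroup $H_\ant$ with affine quotient \cite[\S3]{Br2}. Anti-affine groups act trivially on all representations. Let $H^+$ be the subgroup generated by $H_\ant$ and the images of all cocharacters. It is closed and normal, and is a finite product of these subgroups.

By Chevalley's theorem, the largest smooth connected affine subgroup of $H$ surjects onto $H/H^+$. So $H/H^+$ contains no nontrivial torus, and is unipotent. In particular, if $H\ne H^+$, there is a nonzero element of $\Hom(H,\Ga)=\Hh^1(\B H;\cO)$. In characteristic $p$ its Frobenius iterates are linearly independent. Hence
\begin{equation}\label{eq:plus}
\B H\text{ Frobenius-proper}\quad\Longrightarrow\quad H=H^+.
\end{equation}
\end{recollection}

\section{Torsors in families}\label{sec:torsors}

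This section supplies the geometric input for fundamental groupoids. Throughout, $k$ is algebraically closed and products are taken over $k$.

\subsection{Covers of a curve}

Let $C$ be a smooth connected projective curve over $k$, let $D\subset C$ be a finite set of closed points, and put $T=C\smallsetminus D$. Fix a uniformizer $u_d$ at each $d\in D$.

\begin{construction}
Let $L\supset k$ be algebraically closed, and let $Z\to T_L$ be finite étale with smooth compactification $\bar Z$. At a point $z\in\bar Z$ over $d$, choose a uniformizer $\zeta$ and write
\[
u_d=\tau_z\zeta^{e_z}+\cdots,\qquad
\frac{\mathrm du_d}{u_d}=(\lambda_z\zeta^{w_z}+\cdots)\frac{\mathrm d\zeta}{\zeta},
\]
where $\tau_z,\lambda_z\in L^\times$ and the dots denote terms of higher order. Then $w_z\ge0$, with equality exactly when the ramification at $z$ is tame. Changing $\zeta$ multiplies $\tau_z$ by $a^{e_z}$ and $\lambda_z$ by $a^{w_z}$ for some $a\in L^\times$. So the following depend only on $Z$:
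\[
w_d(Z)=\sum_{z\mapsto d}w_z,\qquad
c_d(Z)=\prod_{z\mapsto d}\frac{\tau_z^{w_z}}{\lambda_z^{e_z}}\in L^\times.
\]
\end{construction}

\begin{proposition}\label{prop:special}
Let $R\supset k$ be a complete discrete valuation ring with algebraically closed residue field and valuation $v$. Let $Z\to T_R$ be finite étale, with geometric fibers $Z_\eta$ and $Z_0$. For each $d\in D$, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v(c_d(Z_\eta))>0$ and $w_d(Z_0)<w_d(Z_\eta)$;
\item $c_d(Z_\eta)$ is a unit with residue $c_d(Z_0)$, and $w_d(Z_0)=w_d(Z_\eta)$.
\end{enumerate}
If \textup{(b)} holds for all $d$, then $Z_\eta$ and $Z_0$ have equally many connected components.
\end{proposition}

\begin{proof}
Mark the points $z_i$ of $\bar Z_\eta$ lying over $D$. After a finite extension of $R$, the pointed map $\bar Z_\eta\to C$ extends, component by component, to a stable map $h\colon\cZ\to C_R$ \cite[Theorem 2.8]{AO}. Thus $\cZ$ is a nodal curve over $R$, the $z_i$ extend to disjoint sections $\sigma_i$ in the smooth locus, and $\cL=\omega_{\cZ/R}(\sum\sigma_i)$ has positive degree on every component of $\cZ_0$ contracted by $h$. The surface $\cZ$ is normal, and over $T_R$ the Stein factorization of $h$ is $Z$. So the union of the noncontracted components of $\cZ_0$ has normalization $\bar Z_0$.

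The differential of $h$ is a rational section $\theta$ of $\cL\otimes h^*\Omega_C(D)^{-1}$. We have
\[
\operatorname{div}\theta=\sum_iw_i\sigma_i+W_T+\sum_dW_d,\qquad
h^*d=\sum_{i\mapsto d}e_i\sigma_i+E_d.
\]
Here $W_T$ and $W_d$ are Cartier divisors supported on the contracted components over $T$ and over $d$, respectively. The divisor $E_d$ is effective, and its support is the union of all contracted components over $d$. For each contracted component $\Theta$ we have $\operatorname{div}\theta\cdot\Theta=\cL\cdot\Theta>0$.

No contracted component lies over $T$. Indeed, $W_T$ is effective because $\theta$ is regular over $T$, and $W_T\cdot\Theta>0$ for each such component. If one existed, we would get $W_T^2>0$. But the intersection form on vertical divisors is negative semidefinite. Hence $h^{-1}(T_R)=Z$.

Compute $\tau_i$ and $\lambda_i$ using a local equation $\zeta$ for $\sigma_i$. For $z_i$ over $d$, this gives $v(\tau_i)=E_d\cdot\sigma_i$ and $v(\lambda_i)=W_d\cdot\sigma_i$. Intersecting $E_d$ with $\operatorname{div}\theta$, and $W_d$ with $h^*d$, we obtain
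\[
\sum_{i\mapsto d}w_iv(\tau_i)+E_d\cdot W_d=E_d\cdot\cL,\qquad
\sum_{i\mapsto d}e_iv(\lambda_i)+E_d\cdot W_d=0.
\]
Therefore $v(c_d(Z_\eta))=E_d\cdot\cL$.

Next, the divisor $\sum_{i\mapsto d}w_i\sigma_i+W_d$ has degree $w_d(Z_\eta)$ on $\cZ_0$. Each point of $\bar Z_0$ over $d$ maps to a marked point or a node, so the pullback of $\cL$ is generated there by a logarithmic differential. The divisor thus has degree $w_d(Z_0)$ on the noncontracted components. It follows that
\[ w_d(Z_\eta)-w_d(Z_0)=(E_d)_\red\cdot\cL. \]

If $E_d\ne0$, we get (a). If $E_d=0$, then $h^{-1}(d)$ is a union of sections $\sigma_i$, and the $\tau_i$ and $\lambda_i$ are units. This gives (b). If all $E_d$ vanish, then $\cZ$ is smooth and proper over $R$, which proves the last claim.
\end{proof}

\begin{construction}\label{con:family}
Let $Y$ be a nonempty stack over $k$, and let $\cQ$ be a torsor on $Y\times T$ under a discrete group. Choose a smooth cover $U=\Spec(A)\to Y$. Choose a finitely generated subalgebra $A_0\subset A$ and a model of $\cQ$ over $U_0\times T$, where $U_0=\Spec(A_0)$. Since $A_0\subset A$, every generic point of $U_0$ is in the image of $U$. Let $U_1$ be the normalization of $(U_0)_\red$.

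For a geometric point $y$ of $Y$ or $U_0$, the components of $\cQ_y$ are isomorphic finite étale covers of the curve. Let $n(y)$ be their degree. By Recollection \ref{rec:facts}(4), there is a finite étale cover $Z\to U_1\times T$ of constant degree $N$ whose fiber $Z_y$ consists of $N/n(y)$ copies of a component of $\cQ_y$. This description defines $Z_y$ for points of $Y$ and $U_0$ as well.

Every specialization in $U_1$ is realized by a ring $R$ as in Proposition \ref{prop:special}. So $w_d(Z_y)$ attains its maximum $m_d$ at a generic point of $U_0$, and $m_d$ is also its maximum on $Y$. Put
\[
\Delta_d(y)=\begin{cases}c_d(Z_y)&\text{if }w_d(Z_y)=m_d,\\0&\text{otherwise.}\end{cases}
\]
\end{construction}

\begin{lemma}\label{lem:function}
If $\chr(k)=p$, then for some power $q$ of $p$ the rule $\Delta_d^q$ is given by a regular function on $U_0$ and by a nonnilpotent regular function on $Y$.
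\end{lemma}

\begin{proof}
At a generic point of $U_1$, the value of $\Delta_d$ is fixed by all automorphisms over the function field. So some $\Delta_d^q$ defines a rational function $g$ on $U_1$. By Proposition \ref{prop:special}, $g$ has no poles in codimension $1$, hence is regular, and it agrees with $\Delta_d^q$ at every geometric point.

In particular, $g$ is constant on the geometric fibers of $U_1\to U_0$. Thus $\Spec((A_0)_\red[g])\to U_0$ is a finite universal homeomorphism, and is an isomorphism on perfections \cite[Lemma 3.8]{BS}. After enlarging $q$, we may assume that $g$ comes from $A_0$. The two pullbacks of $g$ to $U\times_YU$ differ by a nilpotent function, so a further $p$-power descends to $Y$. It is nonzero at any point where $m_d$ is attained.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $n(y)=1$ for all geometric points of $Y$, then $\cQ$ is pulled back from $Y$.
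\end{lemma}

\begin{proof}
Fix $t\in T(k)$, and let $I$ be the sheaf of isomorphisms between $\cQ$ and the pullback of $\cQ_t$. It has a section along $t$. Since $T$ is connected, this section has at most one extension, after any basechange in $Y$ or $U_0$.

Over a component of $U_1$, the component of $I$ containing the section is an irreducible finite étale cover. Its generic fiber over $U_1$ is connected and has a rational point, so is geometrically connected. By hypothesis it is also geometrically split, so it has degree $1$. Thus the extension exists over $U_1$. By uniqueness it descends to $U_0$, and then from $U$ to $Y$.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:easy}
Let $Y$ be a stack over $k$, and let $R\supset k$ be a test ring with fraction field $L$.
\begin{enumerate}
\item For a local system of sets $I$ on $Y$, we have $\Gamma(Y;I)=\Gamma(Y_R;I)$.
\item For a local system of sets $I$ on $Y_R$, we have $\Gamma(Y_R;I)=\Gamma(Y_L;I)$.
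\item For a local system $M$ on $Y$ of vector spaces over $\QQ$, or over $\mathbf F_\ell$ with $\ell$ invertible in $k$, we have $\Hh^*(Y;M)=\Hh^*(Y_R;M)$.
\end{enumerate}
Consequently, in \textup{(1)} and \textup{(3)} the direct images of $I$, respectively the higher direct images of $M$, along $Y\to\Spec(k)$ are constant sheaves.
\end{lemma}

\begin{proof}
By smooth descent and Lemma \ref{lem:test}, we may assume that $Y=\Spec(A)$ for a test ring $A$. Then $A\otimes_kR$ and $A\otimes_kL$ are normal domains with the same fraction field. Now apply Recollection \ref{rec:facts}(4) and (5). The last assertion follows from Lemma \ref{lem:test} applied in the variable $R$.
\end{proof}

\begin{proposition}\label{prop:products}
Let $Y$ and $Y'$ be stacks over $k$, and consider $\Pi(Y\times Y')\to\Pi(Y)\times\Pi(Y')$.
\begin{enumerate}
\item If $\chr(k)=0$, or $\cO(Y)$ is integral over $k$, this is an equivalence on $1$-truncations.
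\item If $\chr(k)=0$, or $Y$ is Frobenius-proper, it is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Pi(Y)=\lim Y_j$. For $K$ truncated, coherence of $Y'$ gives
\[ \Map(\Pi(Y)\times\Pi(Y'),K)=\colim_j\Gamma(Y';\Map(Y_j,K))=\Gamma(Y';\Gamma(Y;K)). \]
By Lemma \ref{lem:test}, it is enough to show that $\Gamma(Y;K)\to\Gamma(Y_R;K)$ is an equivalence for all test rings $R$, where in (1) we take $K$ to be $1$-truncated.

(1) Full faithfulness is Lemma \ref{lem:easy}(1). For essential surjectivity, Lemma \ref{lem:easy}(2) lets us assume that $R=L$ is a field. By continuity and induction, we may assume that $L$ has transcendence degree $1$ over $k$. Passing to stalks over the profinite set $\pi_0(Y)$, we may assume that $Y$ is connected. These reductions preserve the hypothesis on $\cO(Y)$.

A torsor on $Y_L$ spreads out to a torsor $\cQ$ on $Y\times T$, for a smooth connected curve $T$. Choose $U_0$ as in Construction \ref{con:family}, and a point $y_0\in U_0(k)$. After replacing $T$ by a component of $\cQ_{y_0}$, we have $n(y_0)=1$.

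We claim that case (b) of Proposition \ref{prop:special} holds for all $d$ and all specializations in $U_1$. In characteristic $0$ this is because each $c_d$ is a nonzero rational number. In characteristic $p$, the function $\Delta_d^q$ on the connected stack $Y$ is integral over $k$, so it is a nonzero constant up to nilpotents. As $A_0\subset A$, the same is true on $U_0$. Hence $w_d(Z_y)$ is constant, and the claim follows.

Therefore $n$ is locally constant on $U_0$, and so on $U$. It is then constant on $Y$, and hence on $U_0$. Thus $n=1$, and Lemma \ref{lem:trivial} finishes the proof.

(2) If $Y$ is Frobenius-proper, then $\cO(Y)$ is integral over $k$. By (1), Lemma \ref{lem:easy}(3), and the Whitehead theorem, it remains to treat local systems $M$ of $\Fp$-vector spaces in characteristic $p$. Use the Artin--Schreier sequence
\begin{equation}\label{eq:AS}
0\longrightarrow M\longrightarrow M\otimes\cO\xrightarrow{\ \varphi-1\ }M\otimes\cO\longrightarrow0.
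\end{equation}
We have $\Hh^j(Y_R;M\otimes\cO)=V^j(M)\otimes_kR$. By Lemma \ref{lem:frob}(1), the map $\varphi-1$ on this module is surjective with kernel $V^j(M)^\varphi$. So $\Hh^j(Y_R;M)$ is independent of $R$.
\end{proof}

\subsection{Invariance under a group action}

Let a smooth connected group $H$ act on a stack $Y$ over $k$. For a groupoid $K$, call $x\in\Gamma(Y;K)$ \emph{invariant} if $h^*x_L\simeq x_L$ for every algebraically closed $L\supset k$ and every $h\in H(L)$. We say that $H$ \emph{fixes torsors} if all such $x$ are invariant, for all $K$. Since $H$ preserves clopen substacks, it is enough to consider torsors under discrete groups.

\begin{proposition}\label{prop:fixes}
The group $H$ fixes torsors in each of the following cases:
\begin{enumerate}
\item $\chr(k)=0$, or $\cO(Y)$ is integral over $k$;
\item $H$ is anti-affine;
\item $\chr(k)=p$, $H=H^+$, and $Y$ is weightless.
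\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\colon Y\times H\to Y$ be the action. In cases (1) and (2), Proposition \ref{prop:products}(1) shows that $a^*x$ factors through $\Pi(Y)\times\Pi(H)$. Since $H$ is connected, its restrictions to $h$ and to $1$ are isomorphic.

In case (3), by (2) and the definition of $H^+$, it suffices to treat $H=\Gm$. We may assume that $Y$ is nonempty and $x$ is a torsor. Apply Construction \ref{con:family} to $\cQ=a^*x$, with $T=\Gm$, $D=\{0,\infty\}$, and $u_0=u_\infty^{-1}$ the standard coordinate.

For $t\in k^\times$, the cover $Z_{ty}$ is the pullback of $Z_y$ under multiplication by $t$. This multiplies each $\tau_z$ over $d$ by $t^{\mp1}$, with a sign depending only on $d$, and fixes $\lambda_z$. Hence
\[ \Delta_d(ty)=t^{\mp m_d}\Delta_d(y). \]
By Lemma \ref{lem:function}, $\Delta_d^q$ is a nonzero vector of weight $\pm qm_d$ in $\cO(Y)/\cO(Y)_\nil$. As $Y$ is weightless, $m_0=m_\infty=0$.

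Thus every $Z_y$ is tame, and its components are Kummer covers of degree dividing $N$. The pullback of $\cQ$ along $t\mapsto t^N$ is then trivial on all fibers. By Lemma \ref{lem:trivial} it comes from $Y$, so $x$ is invariant.
\end{proof}

\section{The fundamental fiber sequence}

\subsection{Reduction to a classifying stack}

\begin{proposition}\label{prop:reduce}
In Notation \ref{not:main}, assume that $\{s\}$ is a connected component of $|S|$. Then the pointed morphism $\B H\to S$ is sharp. In particular, \eqref{seq} is a fiber sequence for $X\to S$ if and only if it is one for $X\times_S\B H\to\B H$.
\end{proposition}

\begin{proof}
The space $|S|$ is spectral \cite[Tag 0DQN]{Stacks}. So the intersection $S_s$ of the clopen substacks containing $s$ has just one point. Its reduction $\mathcal G$ is the residual gerbe of $s$, a gerbe over the residue field $\kappa$ \cite[Tag 06RC]{Stacks}, \cite[Appendix B]{Rydh}. For $G=\Aut(\sbar)$ we have $\mathcal G_k=\B G$. The morphism in question factors as
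\[ \B H\to\B G^0\to\B G\to\mathcal G_{\kappa^{\mathrm{sep}}}\to\mathcal G\to S_s\to S. \]
Each arrow is an integral universal homeomorphism or a cofiltered limit of finite étale morphisms. Now apply Observation \ref{obs:sharp}.
\end{proof}

\subsection{The homotopy fiber}

In this subsection, $H$ is a smooth connected group over $k=\bar k$, and $f\colon X\to\B H$ is a morphism of stacks with fiber $Y$. Thus $X=[Y/H]$. By an \emph{isogeny} we mean a finite étale homomorphism $H'\to H$ with $H'$ connected. We also write $f$ for the basechange $[Y/H']\to\B H'$.

\begin{lemma}\label{lem:BH}
The prospace $\Pi(\B H)$ is profinite and simply connected.
\end{lemma}

\begin{proof}
Since $H$ is connected, every torsor on $\B H$ under a discrete group is trivial. So $\Pi(\B H)$ and its profinite completion are simply connected. They have the same cohomology with finite coefficients. Both have trivial rational cohomology; for $\B H$ this follows by descent from $\RG(H^n;\QQ)=\QQ$. The Whitehead theorem shows that they agree.
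\end{proof}

\begin{construction}\label{con:P}
Write $\Pi(\B H)=\lim_iB_i$ with each $B_i$ pointed and $\pi$-finite. Passing to universal covers, we may assume that each $B_i$ is simply connected. Put
\[ P_i=\B H\times_{\ul{B_i}}\ast,\qquad X_i=X\times_{\B H}P_i,\qquad\Phi=\lim_i\Pi(X_i). \]
By Lemma \ref{lem:pifinite}, $\lim_i\Pi(P_i)$ is contractible, and $\Phi$ is the fiber of $\Pi(X)\to\Pi(\B H)$. So \eqref{seq} is a fiber sequence exactly when the map
\[ \iota\colon\Pi(Y)\longrightarrow\Phi \]
induced by the basepoints $\Spec(k)\to P_i$ is an equivalence.

The fiber $\Omega B_i$ of $P_i\to\B H$ is connected. Hence $\Spec(k)\to P_i$ and $\Omega P_i\to H$ are effective epimorphisms.

An isogeny $H'\to H$ has finite central kernel $C$, so $\B H'$ is the fiber of a pointed map $\B H\to\ul{K(C,2)}$. This map factors through some $\ul{B_i}$. So for large $i$ we get compatible pointed lifts $P_i\to\B H'$. For a bounded below complex $\mathcal F$ on $\B H'$, we put $\RG(P;\mathcal F)=\colim_i\RG(P_i;\mathcal F)$.
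\end{construction}

\begin{proposition}\label{prop:one}
The map $\iota$ is an equivalence on $1$-truncations if and only if $H$ fixes torsors. In that case, every local system on $Y$ or on $\Phi$ comes from $[Y/H']$ for some isogeny $H'\to H$.
\end{proposition}

\begin{proof}
Fix a groupoid $K$ and $x\in\Gamma(Y;K)$. Regard $x$ as a point of the sheaf $\mathcal T=f_*\ul K$ over $\B H$, and put $\widehat H=\Omega_x\mathcal T$. This is the sheaf of groups of pairs $(h,\,h^*x\simeq x)$. By Lemma \ref{lem:easy}, the kernel of $\widehat H\to H$ is the constant group $\ul A$, where $A=\Aut(x)$.

Since $\Spec(k)\to P_i$ is an effective epimorphism, the fiber of $\Gamma(X_i;K)\to\Gamma(Y;K)$ over $x$ is the space of pointed lifts of $P_i\to\B H$ to $\B\widehat H\subset\mathcal T$. If such a lift exists, then $\widehat H\to H$ is an epimorphism, because $\Omega P_i\to H$ is one. So $x$ is invariant.

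Conversely, assume that $x$ is invariant. The geometric generic point of $H$ lifts to $\widehat H$. By Recollection \ref{rec:facts}(1) and (2), so does some dominant étale map $U\to H$. The product map $U\times U\to H$ is smooth and surjective, so $\widehat H\to H$ is an epimorphism.

Thus $\widehat H$ is an $A$-torsor over the normal variety $H$. Its identity component $H'$ is finite over $H$, and $H'\to H$ is an isogeny. The map $\B H'\to\mathcal T$ descends $x$ to $[Y/H']$. The connected group $H'$ centralizes $\ul A$, so $\widehat H\times_HH'=\ul A\times H'$. For large $i$, the pointed lifts above are therefore the pointed maps $P_i\to\ul{\B A}$. The colimit over $i$ of these spaces is contractible. This proves both assertions.
\end{proof}

\begin{observation}\label{obs:weights}
Assume that $\chr(k)=p$ and that $H$ fixes torsors. Then $Y$ is weightless if and only if, for every isogeny $H'\to H$ and every local system $M$ of $\Fp$-vector spaces on $[Y/H']$, all cocharacters of $H'$ act trivially on $V^j(M)/V^j(M)_\nil$ for all $j$. Indeed, every local system on $Y$ is equivariant for some $H'$, a positive multiple of any cocharacter of $H$ lifts to $H'$, and a $\Gm$-equivariant structure on a local system is unique by Lemma \ref{lem:easy}.
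\end{observation}

We turn to cohomology. For a local system $M$ of abelian groups on $[Y/H']$, the map induced by $\iota$ is
\begin{equation}\label{eq:compare}
\RG(\Phi;M)=\RG(P;\mathrm Rf_*M)\longrightarrow\RG(Y;M).
\end{equation}

\begin{proposition}\label{prop:away}
If $M$ is a local system of vector spaces over $\QQ$, or over $\mathbf F_\ell$ with $\ell$ invertible in $k$, then \eqref{eq:compare} is an equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:easy}, the pullback of $\mathrm R^jf_*M$ to $\Spec(k)$ is constant with value $\Hh^j(Y;M)$. Since $H'$ is connected, $\mathrm R^jf_*M$ itself is constant. As $\lim_i\Pi(P_i)$ is contractible, the Leray spectral sequence gives the claim.
\end{proof}

\begin{proposition}\label{prop:atp}
Assume that $\chr(k)=p$ and that $Y$ is weightless. Let $M$ be a local system of $\Fp$-vector spaces on $[Y/H']$. Then \eqref{eq:compare} is an equivalence if and only if all $V^j(M)$ are torsion or $\B H$ is Frobenius-proper.
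\end{proposition}

\begin{proof}
\emph{Step 1: the coherent cohomology of $P$.} Put $W^r=\ker(\Hh^r(P;\cO)\to\Hh^r(\Spec(k);\cO))$. Since $P$ has the $\Fp$-cohomology of a point, $\varphi-1$ is bijective on $W^r$. Let $a\le\infty$ be the least degree in which $W^r$ is not torsion. We claim that $a=\infty$ if and only if $\B H$ is Frobenius-proper.

As $B_i$ is simply connected, the Leray spectral sequence of $P_i\to\B H$ takes the form
\[ \Hh^r(\B H;\cO)\otimes_{\Fp}\Hh^j(\Omega B_i;\Fp)\Longrightarrow\Hh^{r+j}(P_i;\cO). \]
Suppose that $\Hh^r(\B H;\cO)$ is torsion for all $r<r_0$. Since $\Omega B_i$ is connected, $\Hh^r(\B H;\cO)\to\Hh^r(P_i;\cO)$ then has torsion kernel and cokernel for all $r\le r_0$. Passing to the colimit over $i$ proves the claim.

\emph{Step 2: a spectral sequence for the defect.} For a bounded below complex $\mathcal F$ on $\B H'$ with an endomorphism $\varphi$, let $\cK(\mathcal F)$ be the cone of $\varphi-1$ on
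\[ \fib\big(\RG(P;\mathcal F)\to\RG(\Spec(k);\mathcal F)\big). \]
By \eqref{eq:AS}, the map \eqref{eq:compare} is an equivalence if and only if $\cK(\mathrm Rf_*(M\otimes\cO))=0$.

By flat basechange, $\mathrm R^jf_*(M\otimes\cO)$ is the quasicoherent sheaf attached to a representation of $H'$ on $V^j=V^j(M)$. We use the same letter for a representation and its sheaf. There is a convergent spectral sequence
\begin{equation}\label{eq:ss}
E_2^{r,j}=\Hh^r\cK(V^j)\Longrightarrow\Hh^{r+j}\cK(\mathrm Rf_*(M\otimes\cO)).
\end{equation}

\emph{Step 3: trivial representations.} Let $V$ be a Frobenius module with trivial action of $H'$. The fiber in Step 2 has cohomology $V\otimes_kW^r$. By Lemma \ref{lem:frob}(2), $\varphi-1$ is injective on it, so
\[ \Hh^r\cK(V)=(V\otimes_kW^r)_\varphi. \]
If $V$ is torsion, this vanishes by Lemma \ref{lem:frob}(1), since $\varphi-1$ is bijective on $W^r$. If $W^r$ is torsion, its perfection is zero, and the group vanishes again. Otherwise it is nonzero, by Lemma \ref{lem:frob}(3).

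\emph{Step 4: the representations $V^j$.} Let $V=V^j$. The action of $H'(k)$ commutes with $\varphi$, so $V_0=V_\nil$ is a subrepresentation. The map $\varphi-1$ is an automorphism of its sheaf, so $\cK(V_0)=0$.

Since $Y$ is weightless, $H'$ acts on $V/V_0$ through the unipotent group $H'/(H')^+$. Define $V_m$ inductively by $V_m/V_{m-1}=(V/V_{m-1})^{H'}$. This is an exhaustive filtration by $\varphi$-stable subrepresentations, and $H'$ acts trivially on the graded pieces with $m\ge1$. The functor $\cK$ is exact and commutes with filtered unions. By Step 3, $\Hh^r\cK(V)=0$ if $V$ is torsion or $r<a$.

Suppose that $V$ is not torsion and $a<\infty$. Let $m$ be least such that $V_m/V_{m-1}$ is not torsion. Then
\[ \Hh^a\cK(V_m)=\Hh^a\cK(V_m/V_{m-1})\ne0. \]
This group injects into $\Hh^a\cK(V)$, because $\Hh^{a-1}\cK(V/V_m)=0$ by Step 3.

\emph{Step 5.} Let $b\le\infty$ be the least degree in which $V^j$ is not torsion. In \eqref{eq:ss} we have $E_2^{r,j}=0$ if $r<a$ or $j<b$. If $a$ or $b$ is infinite, the abutment vanishes. Otherwise $E_2^{a,b}$ is nonzero, and no nonzero differential enters or leaves it.
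\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $f\colon X\to S$ be a morphism of stacks, and let $\{s\}$ be a connected component of $|S|$. If $\chr(k)=0$, then \eqref{seq} is a fiber sequence. If $\chr(k)=p$, it is a fiber sequence if and only if $Y=X_{\sbar}$ is weightless and $Y$ or $\B H$ is Frobenius-proper.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:reduce}, we may assume that $S=\B H$. We have to decide when $\iota$ is an equivalence.

Assume that $\chr(k)=0$, or that the stated conditions hold. Then $H$ fixes torsors. This follows from Proposition \ref{prop:fixes}(1) in characteristic $0$ or when $Y$ is Frobenius-proper. When $\B H$ is Frobenius-proper, it follows from \eqref{eq:plus} and Proposition \ref{prop:fixes}(3). Propositions \ref{prop:one}, \ref{prop:away}, and \ref{prop:atp} now verify the hypotheses of the Whitehead theorem.

Conversely, assume that $\chr(k)=p$ and that $\iota$ is an equivalence. By Proposition \ref{prop:one}, $H$ fixes torsors. We show that $Y$ is weightless, using Observation \ref{obs:weights}. Let $M$ be a local system of $\Fp$-vector spaces on $[Y/H']$, let $\lambda$ be a cocharacter of $H'$, and let $v\in V=V^j(M)$ have weight $n\ne0$.

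The boundary $\delta(v)\in\Hh^{j+1}(Y;M)$ for \eqref{eq:AS} extends to some $X_i$. So it is fixed by the image of $\pi_1(P_i(k))$ in $H'(k)$. This image surjects onto $H(k)$. It therefore has finite index, and contains the divisible group $\lambda(k^\times)$. Choosing $t\in k^\times$ with $t^n\ne1$, we obtain
\[ (t^n-1)v=(\varphi-1)y\qquad\text{for some }y\in V. \]

Work in $V/V_\nil$, where $\varphi$ is injective. Suppose that $y$ has a nonzero component of nonzero weight. Let $m$ and $m'$ be such weights of smallest and largest absolute value. Then $(\varphi-1)y$ has nonzero components in the two distinct weights $m$ and $pm'$, which is impossible. So $y$ has weight $0$ in $V/V_\nil$, and $v\in V_\nil$. Hence $Y$ is weightless.

Finally, suppose that $Y$ is not Frobenius-proper. Choose $M$ such that some $V^j(M)$ is not torsion, and descend it to $[Y/H']$ by Proposition \ref{prop:one}. Proposition \ref{prop:atp} shows that $\B H$ is Frobenius-proper.
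\end{proof}

\begin{corollary}\label{cor:profinite}
In the situation of Theorem \ref{thm:main}, if \eqref{seq} is a fiber sequence, then so is its profinite completion.
\end{corollary}

\begin{proof}
Proposition \ref{prop:reduce} holds for profinite homotopy types with the same proof, so assume that $S=\B H$. By Lemma \ref{lem:BH}, the base $\Pi(S)$ is profinite. Profinite completion preserves pullbacks along maps of profinite spaces \cite[Proposition 0.4]{HHW}.
\end{proof}

\begin{corollary}\label{cor:bases}
Let $S$ be a stack and $s\in|S|$. Then \eqref{seq} is a fiber sequence for all $X\to S$ if and only if $\{s\}$ is a connected component of $|S|$ and either $\chr(k)=0$ or $H$ is anti-affine.
\end{corollary}

\begin{proof}
Suppose that $t\ne s$ lies in the component of $s$, and take $X=\bar t$. Then $X_{\sbar}$ is empty. But in each space of a system representing $\Pi(S)$, the points $\sbar$ and $\bar t$ lie in one component. So the homotopy fiber is a prosystem of nonempty spaces, and \eqref{seq} is not a fiber sequence. We may thus assume that $\{s\}$ is a component and, by Theorem \ref{thm:main}, that $\chr(k)=p$.

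Let $H$ be anti-affine. Then it is an extension of an abelian variety $A$ by a torus \cite[Proposition 2.2]{Br1}. Hence $\Hh^*(H;\cO)=\bigoplus_\chi\Hh^*(A;\cL_\chi)$, where $\chi$ runs over the characters of the torus and $\cL_\chi\in\operatorname{Pic}^0(A)$. For $\chi\ne0$ the bundle $\cL_\chi$ is nontrivial, since $\cO(H)=k$, and so has no cohomology \cite[\S8]{Mu}. Thus $\Hh^*(H;\cO)$ is finite-dimensional. By descent, so is each $\Hh^j(\B H;\cO)$, and $\B H$ is Frobenius-proper.

By Proposition \ref{prop:fixes}(2), $H$ fixes torsors on any $Y$. For an isogeny $H'\to H$, every function on $H'$ is integral over $\cO(H)=k$, so $H'$ is anti-affine. It therefore acts trivially on each $V^j(M)$, and $Y$ is weightless by Observation \ref{obs:weights}. Theorem \ref{thm:main} now gives the fiber sequence.

Conversely, assume that \eqref{seq} is a fiber sequence for $X=\sbar$. The fiber $Y=\sbar\times_S\sbar$ is an $\Aut(\sbar)$-torsor over the zero-dimensional scheme $\Spec(k\otimes_\kappa k)$. So $H$ is, equivariantly, the reduction of a connected component of $Y$. Hence every function on $H$ has a $p$-power that extends to $Y$.

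If $Y$ is Frobenius-proper, then the domain $\cO(H)$ is integral over $k$, so equals $k$. Otherwise $\B H$ is Frobenius-proper, and $H=H^+$ by \eqref{eq:plus}. Since $Y$ is weightless, all cocharacters act trivially on $\cO(H)$. So $H$ acts trivially on $\cO(H)$ by translation, and again $\cO(H)=k$.
\end{proof}

\subsection{Basechange and examples}

\begin{theorem}\label{thm:basechange}
For a morphism of stacks $f\colon X\to S$ with $S$ zero-dimensional, the three conditions of Theorem \ref{thm:C} are equivalent.
\end{theorem}

\begin{proof}
Condition (1) is stable under basechange, so it implies (2). Assume (2), and take $T$ to be the stack $\B\Ga$ over $k$, mapping to $S$ through $\sbar$. This stack is not Frobenius-proper, by \eqref{eq:plus}. Theorem \ref{thm:main}, applied to $X_{\sbar}\times\B\Ga\to\B\Ga$, gives (3).

Assume (3), and let $T$ be a stack over $S$. Apply Lemma \ref{lem:pro}(2) first to the profinite set $|S|$ and then to $\Pi(S_s)$. We see that it suffices to check that
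\[ \Pi(T\times_SX)\longrightarrow\Pi(T)\times_{\Pi(S)}\Pi(X) \]
is an equivalence on the fiber over each $\sbar\in\Pi(S)$. By Proposition \ref{prop:reduce}, we may assume that $S=\B H$.

Pull back along the Čech nerve $H^\bullet$ of $\sbar\to\B H$. In degree $n$ we obtain the square
\[
\begin{array}{ccc}
\Pi(H^n\times T_{\sbar}\times X_{\sbar})&\longrightarrow&\Pi(H^n\times X_{\sbar})\\
\downarrow&&\downarrow\\
\Pi(H^n\times T_{\sbar})&\longrightarrow&\Pi(H^n).
\end{array}
\]
It is cartesian by Proposition \ref{prop:products}(2). The simplicial object $\Pi(H^\bullet)$ is pointed and degreewise connected. By Lemma \ref{lem:pro}(1), the realization of these squares is cartesian, which proves (1).
\end{proof}

\begin{example}\label{ex:final}
Let $k$ be algebraically closed, of characteristic $p$ in (1)--(3).
\begin{enumerate}
\item A proper scheme $Y$ is Frobenius-proper. If $Y$ is normal, then $M$ has finite monodromy, so it is a union of local systems of finite rank, and for these $V^j(M)$ is finite-dimensional. Nilpotent thickenings do not change the perfection of $V^j(M)$. The general case follows by induction on the dimension, using the Mayer--Vietoris sequence of the conductor square.
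\item If $H$ is reductive, then $\Hh^*(\B H;\cO)=k$ \cite[II, Chapter 4]{Ja}. So the criterion of Theorem \ref{thm:main} is just that $Y$ be weightless. For a reduced affine scheme $Y$, this means that the action is trivial. For $H=\mathrm{GL}_{n+1}$, the scheme $\mathbf P^n\times\mathbf A^1$ is weightless but not Frobenius-proper.
\item If $H\ne1$ is unipotent, then $\B H$ is not Frobenius-proper by \eqref{eq:plus}. So the criterion is that $Y$ be Frobenius-proper.
\item If $H$ is anti-affine or $\chr(k)=0$, Corollary \ref{cor:bases} says that $\Spec(k)\to\B H$ is sharp. Hence every $H$-torsor $E\to T$ over a $k$-stack is sharp, and $\Pi(E_{\bar t})\to\Pi(E)\to\Pi(T)$ is a fiber sequence for each geometric point $\bar t$.
\end{enumerate}
\end{example}

\end{document}
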